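\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\fwg}{\varphi_{\omega,\gamma}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Instability and drift of bound states of nonlinear Schr\"odinger equations with a repulsive potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study standing waves of the one-dimensional focusing nonlinear Schr\"odinger equation with a repulsive potential. We first show that every standing wave is linearly and orbitally unstable when the potential consists of a single bump, for all powers and all frequencies. The bump need not be even, small or smooth, and it may contain a Dirac mass. We then determine the nature of the instability for the Dirac potential at large frequency. For powers $3\le p<5$, an open and dense set of data near the standing wave gives solutions that drift to infinity and converge to zero on compact sets, radiation included. For $3<p<5$, local decay holds for every solution that has the mass of the standing wave and smaller energy, and this threshold is sharp. The main tool is a virial identity whose right-hand side involves only one side of the defect.

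\medskip\noindent\emph{Key words:} Solitary waves, Instability, Drift, Dirac delta, Virial identity, Local decay.
\end{abstract}

\section{Introduction}

Solitons of the nonlinear Schr\"odinger equation (NLS) describe light beams in self-focusing media and attractive Bose--Einstein condensates. An inhomogeneity of the medium enters the equation as a linear potential, and a basic question is whether it can hold a soliton in place. We consider
\begin{equation}\label{nlsV}
i\partial_t u=-\partial_x^2u+Vu-|u|^{p-1}u,\qquad u(0)=u_0\in H^1(\R),
\end{equation}
with $p>1$ and a repulsive potential $V$. The model case is a point defect,
\begin{equation}\label{nls}
i\partial_t u=-\partial_x^2u-\g\delta(x)u-|u|^{p-1}u,\qquad \g<0 .
\end{equation}

Le Coz, Fukuizumi, Fibich, Ksherim and Sivan \cite{lffks} proved that the standing waves of \eqref{nls} are unstable, even when they are stable under even perturbations. Their proof uses the explicit profile and follows an eigenvalue of the linearized operator from $\g=0$. For $p<5$ it shows that some solutions exit a small neighborhood of the standing wave, but not what they do afterwards. The simulations in \cite{lffks} indicate that they move away from the defect, a behavior called \emph{drift instability}.

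We strengthen this result in two directions. First, we extend the instability to all potentials with a single bump, for which no formula for the profile is available. Second, we prove the drift instability for \eqref{nls} at large frequency, for all time and in the energy space.

\section{Review of previous results}

{\bf Notations:} We write $\|\cdot\|_r$ for the norm of $L^r(\R)$, $\|\cdot\|$ for that of $H^1=H^1(\R,\mathbb C)$, and $(u,v)=\Re\int u\bar v$. The duality between $H^{-1}$ and $H^1$ is $\dual{\cdot}{\cdot}$. We set
\[
c_p=\frac{p-1}{p+1},\qquad j(v)=\Im(\bar vv'),\qquad M(v)=\|v\|_2^2,\qquad P(v)=\int j(v),
\]
\[
E(v)=\frac12\|v'\|_2^2+\frac12\dual{Vv}{v}-\frac1{p+1}\|v\|_{p+1}^{p+1},\qquad
d(v,\f)=\inf_{\theta\in\R}\|v-e^{i\theta}\f\| .
\]

For the potentials considered below, $H=-\partial_x^2+V$ is self-adjoint and bounded from below, with form domain $H^1$. Hence \eqref{nlsV} is locally well posed in $H^1$, with continuous dependence and conservation of $M$ and $E$ (see \cite[Chapter 3]{c}, \cite{foo}). If $p<5$, all solutions are global and bounded in $H^1$.

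A standing wave is a solution $e^{i\w t}\f$, where
\begin{equation}\label{snls}
-\f''+V\f+\w\f-|\f|^{p-1}\f=0,\qquad \f\in H^1\setminus\{0\}.
\end{equation}
It is \emph{orbitally stable} if $\sup_{t\ge0}d(u(t),\f)\to0$ as $\|u_0-\f\|\to0$, and \emph{unstable} otherwise. For \eqref{nls}, standing waves exist exactly when $\w>\g^2/4$. Up to a phase they are
\begin{equation}\label{explicit}
\fwg(x)=\Big[\tfrac{(p+1)\w}{2}\operatorname{sech}^2\Big(\tfrac{(p-1)\sqrt\w}{2}|x|+\tanh^{-1}\tfrac{\g}{2\sqrt\w}\Big)\Big]^{\frac1{p-1}} .
\end{equation}

\begin{prop}[\cite{fj,lffks,o}]\label{known}
Let $\g<0$ and $\w>\g^2/4$. Then $e^{i\w t}\fwg$ is unstable. If $p\ge5$, it is unstable by blowup. If $p<5$ and $\w/\g^2$ is large enough, then $\partial_\w M(\fwg)>0$.
\end{prop}

The frequency at which $\partial_\w M(\fwg)$ vanishes was left open in \cite{lffks} and treated by Ohta \cite{o}. For potentials without an explicit profile, instability is known in perturbative regimes, such as narrow solitons at a nondegenerate maximum of $V$ \cite{kkp,sfeb} and states bifurcating from resonances \cite{tw}.

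For $p>5$, the global dynamics of \eqref{nls} below and at the ground state threshold is classified in \cite{ii,ai,gi1,gi2}. These works rest on a sign property of the virial functional that fails for $p<5$. In the subcritical case, Holmer and Zworski \cite{hz} showed for $p=3$ and small $|\g|$ that a slow soliton follows an effective Newton law for times of order $|\g|^{-1/2}\log(1/|\g|)$. Caliaro and Noja \cite{cn} obtained confinement of approximate solitons by a repulsive potential. Local decay for \emph{small odd} solutions of the focusing NLS is proved in \cite{m}, following \cite{kmm}, and for the \emph{defocusing} equation with a repulsive defect in \cite{cm}.

We will use two classical facts about the free soliton $Q=\f_{1,0}$. Let $Q_y=Q(\cdot-y)$, and let $S_0$ be the functional $E+M/2$ with $V=0$.

\begin{prop}[\cite{cl,w1,w2}]\label{free}
Let $1<p<5$. There are $c,C,\alpha_0>0$ such that, for all $\psi\in H^1$,
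\begin{equation}\label{coer}
\dual{S_0''(Q)\psi}{\psi}\ge c\|\psi\|^2-C\big[(\psi,Q)^2+(\psi,xQ)^2+(\psi,iQ)^2\big].
\end{equation}
Moreover, if $|M(v)-M(Q)|\le\alpha_0$ and $S_0(v)\le S_0(Q)+\alpha_0$, then
\begin{equation}\label{stab}
c\inf_{y\in\R}d(v,Q_y)^2\le S_0(v)-S_0(Q)+C\big(M(v)-M(Q)\big)^2 .
\end{equation}
\end{prop}

\section{Summary of results}

\begin{defi}
A potential $V=W-\g\delta$ is a \emph{single bump} if it is not constant, $\g\le0$, and $W\in L^1(\R)+L^\infty(\R)$ is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,+\infty)$.
\end{defi}

This class contains the potential of \eqref{nls}, square barriers, $|x|^{-\alpha}$ with $0<\alpha<1$, and asymmetric barriers with different limits at $\pm\infty$. We begin with the extension of the instability theorem of \cite{lffks}.

\begin{thm}\label{thm1}
Let $p>1$, $\w\in\R$, and let $V$ be a single bump. For every solution $\f$ of \eqref{snls}, the linearization of \eqref{nlsV} at $e^{i\w t}\f$ has a positive real eigenvalue, and $e^{i\w t}\f$ is unstable in $H^1$.
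\end{thm}

No condition is placed on the slope of the mass or on the kernel of the linearized operator. Some hypothesis on the shape of $V$ is needed: when $p<5$, nondegenerate local minima of $V$ carry stable standing waves of large frequency (see \cite{kkp}). The proof replaces the perturbation argument of \cite{lffks} by a differential inequality for $\f'/\f$, which yields explicit test functions.

We now turn to the nature of the instability for \eqref{nls}.

\begin{defi}
A solution $u$ of \eqref{nls} \emph{leaves the defect} if it is global for $t\ge0$ and, for every $\ell>0$,
\[
\int_0^\infty\|u(t)\|_{H^1(-\ell,\ell)}^2\,dt<\infty
\qquad\text{and}\qquad
\lim_{t\to+\infty}\ \sup_{|x|\le\ell}|u(t,x)|=0 .
\]
\end{defi}

\begin{thm}\label{thm2}
Let $3\le p<5$ and $0<\varepsilon<1$. There is $\w_0=\w_0(p,\varepsilon)$ such that, for $\g<0$ and $\w\ge\w_0\g^2$, there exist $K,d_0>0$ with the following property. If $\|u_0-\fwg\|<d_0$, the solution of \eqref{nls} satisfies exactly one of the following.
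\begin{itemize}
\item[(a)] $d(u(t),\fwg)\le K\|u_0-\fwg\|$ for all $t\ge0$.
\item[(b)] $u$ leaves the defect. Moreover, there is a $C^1$ function $y$ such that $d\big(u(t),\f_{\w,0}(\cdot-y(t))\big)\le\varepsilon\|\f_{\w,0}\|$ for all $t\ge0$ and, for one choice of sign and all large $t$,
\[
|\dot y(t)\mp v_*|\le\varepsilon v_*,\qquad v_*=\frac{2Q(0)}{\|Q\|_2}\,|\g|^{1/2}\w^{1/4}.
\]
\end{itemize}
Case (b) holds on an open and dense subset of the ball $\|u_0-\fwg\|<d_0$. It holds for all $u_0$ in this ball with $M(u_0)=M(\fwg)$ and $E(u_0)<E(\fwg)$.
\end{thm}

For $p=3$, $v_*$ is the terminal velocity of the effective Hamiltonian of \cite{hz}. Beyond the motion of the soliton, (b) says that no part of the solution, however small, remains at the defect. When $p>3$, this does not require the data to be close to the standing wave.

\begin{thm}\label{thm3}
Let $3<p<5$. There is $\w_0=\w_0(p)$ such that the following holds for $\g<0$, $\w\ge\w_0\g^2$ and every $u_0\in H^1$ with $M(u_0)=M(\fwg)$.
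\begin{itemize}
\item[(i)] If $E(u_0)<E(\fwg)$, then $u$ leaves the defect.
\item[(ii)] If $E(u_0)=E(\fwg)$, then either $u$ leaves the defect or $d(u(t),\fwg)\to0$ as $t\to+\infty$.
\end{itemize}
\end{thm}

Thus, for every large mass, the standing wave has the least energy among all solutions that fail to leave the defect.

The obstacle to such results is that the solution contains a large soliton, on which a virial functional has no sign. We avoid it with a multiplier that is constant on the side of the soliton and has a corner at the defect. For the right choice of the corner, the traces of $\partial_xu$ cancel, and the identity involves only the other half-line (Proposition~\ref{virial}). It also gives an explicit criterion for leaving the defect, with no restriction on the total mass (Proposition~\ref{criterion}).

\begin{rmq}
Theorem~\ref{thm1} covers all powers and frequencies, but Theorems~\ref{thm2} and~\ref{thm3} require $\w/\g^2$ to be large. We do not prove drift at the other frequencies or for $p<3$. We expect Theorem~\ref{thm3} to be false for $p<3$, because the energy then allows a small standing wave to be left behind.
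\end{rmq}

Section~\ref{s4} proves Theorem~\ref{thm1}. Section~\ref{s5} presents the one-sided virial identity, and Section~\ref{s6} proves Theorems~\ref{thm2} and~\ref{thm3}. Technical arguments are gathered in two appendices.

\section{Instability for single-bump potentials}\label{s4}

In this section $V$ is a single bump and $\f$ solves \eqref{snls}.

\subsection{A differential inequality for the profile}

\begin{lem}\label{riccati}
Up to a constant phase, $\f$ is positive. The function $q=-\f'/\f$ is bounded and satisfies $q'=c_p\f^{p-1}-\nu$, where $\nu$ is a nonnegative, nonzero Radon measure.
\end{lem}

\begin{proof}
The function $W$ is locally integrable, and it is bounded on $\{|x|\ge1\}$. Hence $\f'$ is continuous off the origin, has one-sided limits with $\f'(0+)-\f'(0-)=-\g\f(0)$, and tends to $0$ at infinity, as does $\f$. For $x\neq0$ set
\[
h=|\f'|^2-(W+\w)|\f|^2+\tfrac2{p+1}|\f|^{p+1}.
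\]
By \eqref{snls}, $dh=-|\f|^2dW$ on each open half-line. So $h$ is nonincreasing for $x<0$ and nondecreasing for $x>0$. Since it tends to $0$ at $\pm\infty$, we have $h\le0$.

In particular $|\f'|\le|W+\w|^{1/2}|\f|$ almost everywhere, and Gronwall's lemma shows that $\f$ has no zero. The function $j(\f)$ is constant, hence zero, so the phase of $\f$ is constant. We take $\f>0$. The same inequality bounds $q$ on $\{|x|\ge1\}$, and $q$ is bounded on $[-1,1]$ because $\f'$ and $1/\f$ are.

Equation \eqref{snls} gives
\[
q'=q^2-W-\w+\f^{p-1}+\g\delta=c_p\f^{p-1}-\nu,\qquad \nu=-h/\f^2-\g\delta\ge0 .
\]
Suppose that $\nu=0$. Then $\g=0$ and $h=0$, so $W$ is constant on each half-line. Moreover $W+\w=q^2+\frac2{p+1}\f^{p-1}$ is continuous at $0$. Thus $V$ is constant, which is excluded.
\end{proof}

\subsection{Two negative directions}

Let $L_2=H+\w-\f^{p-1}$ and $L_1=L_2-(p-1)\f^{p-1}$, acting on real functions. Since $L_2\f=0$, we have
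\begin{equation}\label{gs}
\dual{L_2w}{w}=\int\f^2\big((w/\f)'\big)^2=\|w'+qw\|_2^2,\qquad w\in H^1 .
\end{equation}
Hence $L_2\ge0$ and $\ker L_2=\R\f$.

\begin{lem}\label{negative}
There is a real $w\in H^1$ with $(w,\f)=0$ and $\dual{L_1w}{w}<0$.
\end{lem}

\begin{proof}
Let $x_0$ be a maximum point of $\f$. Then $q(x_0-)\le0\le q(x_0+)$. Since $q$ has no upward jump, both limits vanish. Define
\[
G(x)=c_p\int_{x_0}^x\f^{p-1},\qquad g=\max(-n,\min(G,n)),\qquad\text{where } n>\|q\|_\infty .
\]
By Lemma~\ref{riccati}, $q-G$ is nonincreasing and vanishes at $x_0$. Therefore $g(q-g)\le0$ on $\R$.

Let $g_\pm=g\,\mathbf 1_{\{\pm(x-x_0)>0\}}$ and $w_\pm=\f g_\pm\in H^1$. Since $(g_\pm')^2=c_p\f^{p-1}g_\pm'$, an integration by parts gives
\[
\int\f^2(g_\pm')^2=c_p\int\f^{p+1}g_\pm'=(p-1)\int\f^{p+1}q\,g_\pm .
\]
Together with \eqref{gs}, this yields
\[
\dual{L_1w_\pm}{w_\pm}=(p-1)\int_{\{\pm(x-x_0)>0\}}\f^{p+1}g\,(q-g)\le0 .
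\]
If both integrals vanish, then $q=g$. As $|q|<n$, this means $q=G$ and $\nu=0$, a contradiction. So at least one of them is negative.

Finally, $\dual{L_1w_+}{w_-}=0$ and $(w_-,\f)<0<(w_+,\f)$. We take $w=w_++aw_-$ with the value $a>0$ for which $(w,\f)=0$.
\end{proof}

\subsection{An unstable eigenvalue}

Writing $u=e^{i\w t}(\f+w)$, the linearized equation is $\partial_tw=\mathcal Aw$, where $\mathcal Aw=L_2\Im w-iL_1\Re w$. We use the classical variational argument (see \cite{g,cgnt}), in a form that does not require a spectral gap for $L_2$.

\begin{lem}\label{eigen}
There are $\lambda>0$ and $Z\in H^1\setminus\{0\}$ with $\mathcal AZ=\lambda Z$.
\end{lem}

\begin{proof}
Let $\Lambda=L_2^{1/2}$, whose domain is $H^1$. For $\xi\in D(L_2)$ set
\[
\mathfrak a(\xi)=\dual{L_1\Lambda\xi}{\Lambda\xi}=\|L_2\xi\|_2^2-(p-1)\int\f^{p-1}(\Lambda\xi)^2 .
\]
By the spectral theorem, $\Lambda D(L_2)$ is dense in $\{w\in H^1:(w,\f)=0\}$. By Lemma~\ref{negative}, the infimum of $\mathfrak a$ on $\{\|\xi\|_2=1\}$ is therefore negative.

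Since $\|\Lambda\xi\|_2^2\le\|\xi\|_2\|L_2\xi\|_2$, this infimum is finite, say $-\lambda^2$, and minimizing sequences are bounded in $D(L_2)$. The last term of $\mathfrak a$ is sequentially weakly continuous on $D(L_2)$ because $\f\to0$ at infinity. A weak limit $\xi$ thus satisfies $\mathfrak a(\xi)\le-\lambda^2$ and $\|\xi\|_2\le1$, so it is a minimizer.

Put $\psi=\Lambda\xi\in H^1\setminus\{0\}$. The Euler--Lagrange equation reads $\Lambda L_1\psi=-\lambda^2\xi$. By the spectral theorem, $L_1\psi\in D(\Lambda)=H^1$ and $L_2L_1\psi=-\lambda^2\psi$. We take $Z=\psi-i\lambda^{-1}L_1\psi$.
\end{proof}

Orbital instability follows from Lemma~\ref{eigen} and the boundedness of $q$, as we verify in Appendix~\ref{apB}. This proves Theorem~\ref{thm1}.

\section{A one-sided virial identity}\label{s5}

From now on we consider \eqref{nls} and write $\G=-\g>0$. For $k>0$ let
\[
\chi_k(x)=\begin{cases}1+\dfrac{\G}{k}\,(e^{2kx}-1),&x<0,\\[1mm] 1,&x\ge0,\end{cases}
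\qquad A_k(v)=\int\chi_k\,j(v),
\]
and
\[
F_k(v)=\int_{-\infty}^0e^{2kx}\big(2|v'|^2-2k^2|v|^2-c_p|v|^{p+1}\big)dx+\Big(\frac\G2+k\Big)|v(0)|^2 .
\]
With $z=e^{kx}v$, an integration by parts gives
\begin{equation}\label{Fz}
F_k(v)=2\int_{-\infty}^0|z'|^2+\Big(\frac\G2-k\Big)|v(0)|^2-c_p\int_{-\infty}^0|v|^{p-1}|z|^2 .
\end{equation}

\begin{prop}\label{virial}
For every $H^1$ solution of \eqref{nls}, the function $t\mapsto A_k(u(t))$ is $C^1$ and
\[
\frac{d}{dt}A_k(u(t))=2\G F_k(u(t)).
\]
\end{prop}

The proof is in Appendix~\ref{apA}. The virial arguments of \cite{bv,ii,ai} use multipliers that vanish at the defect. Here $\chi_k(0)=1$, and the decisive property is $\chi_k'(0-)=2\G\chi_k(0)$. Exponential weights and the change of unknown in \eqref{Fz} come from \cite{kmm,m}. The next lemma is a variant of the estimate of the nonlinear term used there, in which the mass appears.

\begin{lem}\label{weighted}
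Let $p\ge3$, $v\in H^1(I)$ with $I=(-\infty,x_1)$, and $z=e^{kx}v$. Then
\[
\int_I|v|^{p-1}|z|^2\le\frac8k\,\|v\|_{L^\infty(I)}^{p-3}\|v\|_{L^2(I)}^2\int_I|z'|^2 .
\]
\end{lem}

\begin{proof}
It suffices to treat $p=3$. The function $J=|v|^2|z|^2=e^{-2kx}|z|^4$ satisfies $J'+2kJ\le4J^{1/2}|v||z'|$. Integrating from $-\infty$, we see that both $\sup_IJ$ and $2k\int_IJ$ are at most $4(\sup_I J)^{1/2}\|v\|_{L^2(I)}\|z'\|_{L^2(I)}$. Hence both are at most $16\|v\|_{L^2(I)}^2\|z'\|_{L^2(I)}^2$.
\end{proof}

\begin{prop}\label{criterion}
Let $p\ge3$ and let $u$ be a solution of \eqref{nls} that is bounded in $H^1$ for $t\ge0$. Each of the following conditions implies that $u$ leaves the defect:
\begin{itemize}
\item[(i)] for some $k,c>0$, $F_k(u(t))\ge c|u(t,0)|^2$ for all large $t$;
\item[(ii)] $\displaystyle\limsup_{t\to+\infty}\|u(t)\|_{L^\infty(x<0)}^{p-3}\|u(t)\|_{L^2(x<0)}^2<\frac{\G}{8c_p}$.
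\end{itemize}
\end{prop}

\begin{proof}
By \eqref{Fz} and Lemma~\ref{weighted}, (ii) implies (i) with $k$ slightly smaller than $\G/2$. Assume (i). Since $A_k(u(t))$ is bounded, Proposition~\ref{virial} gives $\int_0^\infty|u(t,0)|^2dt<\infty$.

Now take a new value $k\ge8c_p\sup_t\|u\|_\infty^{p-3}\|u\|_2^2$. Then \eqref{Fz} and Lemma~\ref{weighted} give
\[
F_k(u)\ge\int_{-\infty}^0|\partial_x(e^{kx}u)|^2dx-k|u(t,0)|^2 .
\]
By Proposition~\ref{virial}, the first term on the right is integrable in time. The same argument applies to the solution $u(t,-x)$. Together with the bound on $u(t,0)$, this gives $\int_0^\infty\|u\|^2_{H^1(-\ell,\ell)}dt<\infty$ for all $\ell$.

For $\phi\in C_c^\infty(\R)$, the function $t\mapsto\|\phi u(t)\|_2^2$ is Lipschitz and integrable, so it tends to $0$. Interpolation with the $H^1$ bound gives $\|\phi u(t)\|_\infty\to0$.
\end{proof}

\section{Drift instability}\label{s6}

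Let $3\le p<5$. The scaling $u(t,x)=\w^{1/(p-1)}\tilde u(\w t,\sqrt\w x)$ reduces the problem to $\w=1$ and a small defect strength $\G=|\g|/\sqrt\w$. In this section, constants depend only on $p$ unless a subscript indicates otherwise.

\subsection{Setting}

Write $\f=\f_{1,-\G}$, $m=M(\f)$ and $S=E+M/2$. By \eqref{explicit}, $\|\f-Q\|\le C\G$. Since $S_0'(Q)=0$, it follows that
\begin{equation}\label{level}
m=M(Q)+O(\G),\qquad S(\f)=S_0(Q)+\tfrac\G2Q(0)^2+O(\G^2).
\end{equation}
We work in the flow-invariant set
\[
\mathcal K=\{v\in H^1:\ M(v)=m,\ S(v)\le S(\f)+\G^2\},
\]
and we put $\eta(v)=\max(S(v)-S(\f),0)^{1/2}$.

Fix $k=\G/4$ and write $\chi,A,F$ for $\chi_k,A_k,F_k$. Then $|\chi-1|\le\min(2\G|x|,4)$, and $\chi=1$ for $x\ge0$. Proposition~\ref{virial} applied to the standing wave gives $F(\f)=0$. The formal limit of $F$ as $\G\to0$ is
\[
F^0(v)=\int_{-\infty}^0\big(2|v'|^2-c_p|v|^{p+1}\big).
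\]
Since $2Q'^2-c_pQ^{p+1}=(QQ')'$, we have
\begin{equation}\label{F0}
F^0(Q_y)=-Q(y)Q'(y).
\end{equation}
This is positive for $y>0$, and its derivative at $y=0$ is $\beta=-Q(0)Q''(0)>0$.

Let $\zeta(x)=\G^{-1/2}\tanh(\G^{1/2}x)$, so that $0\le1-\zeta'\le\min(\G x^2,1)$. The \emph{center} $y=y(v)$ of $v\ne0$ is the unique root of $\int\zeta(x-y)|v|^2dx=0$. Along a solution, $y$ is $C^1$, and the local conservation of mass gives
\begin{equation}\label{ydot}
\dot y\int\zeta'(x-y)|u|^2=2\int\zeta'(x-y)\,j(u).
\end{equation}

\begin{lem}\label{rough}
Let $\G$ be small, $v\in\mathcal K$ and $y=y(v)$. Then $v=e^{i\theta}(Q_y+R)$ for some $\theta\in\R$, with
\begin{gather}
\|R\|^2\le C\G\big(Q(0)^2-|v(0)|^2+C\G\big)\le C\G,\label{R}\\
\big\||v|-Q_y\big\|_{L^2\cap L^\infty}^2\le C\big(P_*^2-P(v)^2+C\G^2\big),\qquad P_*=Q(0)\sqrt{m\G}.\label{boost}
\end{gather}
If $y\ge-1$, then
\begin{equation}\label{AF}
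|A(v)-P(v)|\le C\G,\qquad|F(v)+Q(y)Q'(y)|\le C\sqrt\G .
\end{equation}
Along a solution in $\mathcal K$ we have $|\dot y-2P/m|\le C\G$.
\end{lem}

\begin{proof}
By \eqref{level}, $S_0(v)-S_0(Q)\le\frac\G2(Q(0)^2-|v(0)|^2)+C\G^2$. So \eqref{stab} gives \eqref{R} with some translation $a$ in place of $y$. Then
\[
\Big|\int\zeta(x-a)|v|^2\Big|\le C\|R\|+\G^{-1/2}\|R\|^2\le C\|R\|,
\]
while $\int\zeta'(x-s)|v|^2\ge c$ for $|s-a|\le1$. Hence $|y-a|\le C\|R\|$, and we may take $a=y$.

The function $e^{-iP(v)x/m}v$ has the same modulus and center as $v$, and its value of $S_0$ is $S_0(v)-P(v)^2/(2m)$. The same argument applied to it gives \eqref{boost}. In particular $|P(v)|\le C\sqrt\G$.

Next, $|j(v)|\le CQ_y(|R|+|R'|)+|R||R'|$. The bounds on $\chi-1$ and $1-\zeta'$ then give the first estimate in \eqref{AF} and, through \eqref{ydot}, the estimate on $\dot y$. Finally, $F(v)=F(Q_y)+O(\|R\|)$, and $F(Q_y)=F^0(Q_y)+O(\G)$ for $y\ge-1$. We conclude with \eqref{F0}.
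\end{proof}

\subsection{The sign of the virial functional}

For $y$ in a compact subset of $(0,\infty)$ and small $\G$, \eqref{AF} shows that $F>0$. The next two lemmas treat small and large $y$.

\begin{lem}\label{near}
For every $\sigma>0$ there is $r_\sigma\in(0,1)$ such that the following holds if $r\le r_\sigma$ and $\G\le r^4$. For $v\in\mathcal K$ with $|y(v)|\le r$,
\begin{equation}\label{near1}
d(v,\f)\le C(|y|+\eta),\qquad|F(v)-\beta y|\le\sigma|y|+C\eta .
\end{equation}
Along a solution in $\mathcal K$, at times when $|y|\le r$,
\begin{equation}\label{near2}
|\dot y-2A/m|\le\sqrt\G\,(\sigma|y|+C\eta).
\end{equation}
\end{lem}

\begin{proof}
We write $o(1)$ for quantities that tend to $0$ with $r$, uniformly in $\G$ and $v$. By \eqref{R}, $|v(0)|^2\ge Q(0)^2-Cr^2$. Using \eqref{R} again, we get $\|R\|\le Cr\sqrt\G$. After changing $\theta$ by $O(\|R\|)$, which preserves this bound, we may assume that $\int e^{-i\theta}v\f$ is real. Set
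\[
w=e^{-i\theta}v-\f=Q_y-\f+R,\qquad\psi=w+yQ'.
\]
Then $\|w\|\le Cr$ and $\|\zeta(\cdot-y)w\|_2\le Cr$.

The choice of phase and the mass constraint give $(w,i\f)=0$ and $2(w,\f)=-\|w\|_2^2$. The definition of $y$ gives
\[
0=\int\zeta(x-y)|\f+w|^2=-y\big(M(Q)+o(1)\big)+2(w,xQ)+o(1)\|w\| .
\]
Since $2(Q',xQ)=-M(Q)$, the products $(\psi,Q)$, $(\psi,iQ)$ and $(\psi,xQ)$ are all $o(1)(|y|+\|w\|)$. Using $S'(\f)=0$, $S_0''(Q)Q'=0$ and \eqref{coer}, we obtain
\[
S(v)-S(\f)=\tfrac12\dual{S_0''(Q)\psi}{\psi}+o(1)\|w\|^2\ge c\|\psi\|^2-o(1)y^2 .
\]
Therefore $\|\psi\|\le o(1)|y|+C\eta$ and $\|w\|\le C(|y|+\eta)$.

We have $F(\f)=0$, and $F'(\f)\to(F^0)'(Q)$ in $H^{-1}$ as $\G\to0$. Also $F''$ is bounded on bounded sets, uniformly in $\G$. Hence
\[
F(v)=\dual{(F^0)'(Q)}{-yQ'+\psi}+o(1)\|w\|=\beta y+O(\|\psi\|)+o(1)\|w\|,
\]
which proves \eqref{near1}.

Let $b$ be either $\chi-1$ or $1-\zeta'(\cdot-y)$, so that $|b|\le C\min(\G(1+x^2),1)$. Since $j(v)=\Im(\f w'+\bar w\f'+\bar ww')$,
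\[
\Big|\int b\,j(v)\Big|\le C(\G+\|bw\|_2)\|w\|\le C(\G+\|R\|)\|w\|\le Cr\sqrt\G\,\|w\| .
\]
Moreover $|A(v)|\le C\|w\|$ and $\int\zeta'(x-y)|v|^2=m+O(\G)$. Inserting these estimates in \eqref{ydot} gives \eqref{near2}.
\end{proof}

\begin{lem}\label{far}
There are $Y_0\ge1$ and $\sigma_0\in(0,1)$ with the following property. If $\G\le1$, $v\in H^1$, $y\ge Y_0$ and
\[
\big\||v|-Q_y\big\|_{L^2\cap L^\infty}\le\kappa:=(\sigma_0\G)^{1/(p-1)},
\]
then $F(v)\ge\frac\G8|v(0)|^2$.
\end{lem}

\begin{proof}
Let $z=e^{kx}v$ and $D=\int_{-\infty}^0|z'|^2$. By \eqref{Fz}, it suffices to show that
\begin{equation}\label{goal}
\int_{-\infty}^0|v|^{p-1}|z|^2\le2D+\tfrac\G8|v(0)|^2 .
\end{equation}
Recall that $Q(x)$ is comparable to $e^{-|x|}$. We split the integral at $x_1=\min(0,y+\log\kappa)$.

On $(-\infty,x_1)$, the $L^2$ and $L^\infty$ norms of $v$ are at most $C\kappa$. By Lemma~\ref{weighted}, this interval contributes at most $C\kappa^{p-1}D/\G=C\sigma_0D$, which is at most $D$ for small $\sigma_0$.

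On $(x_1,0)$ we have $|v|\le Ce^{x-y}$ and $|z(x)|^2\le2|v(0)|^2+2|x|D$. This interval contributes at most
\[
C_0e^{-(p-1)y}\big(|v(0)|^2+D\big).
\]
Choose $Y_0$ so that $C_0e^{-(p-1)y}\le\frac15$ and $Q(y+1)\le\frac25Q(y)$ for $y\ge Y_0$.

If $Q(y)\le15\kappa$, then $C_0e^{-(p-1)y}\le C\sigma_0\G\le\G/8$ for small $\sigma_0$, and \eqref{goal} follows. If $Q(y)>15\kappa$, then
\[
|z(-1)|\le|v(-1)|\le\tfrac7{15}Q(y)\le\tfrac12|v(0)| .
\]
Thus $|v(0)|^2\le4D$, the second contribution is at most $D$, and \eqref{goal} follows again.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

By Proposition~\ref{known} and \eqref{explicit}, any $u_0$ close to $\fwg$ has the mass of some $\f_{\w',\g}$ with
\[
|\w'-\w|+\|\f_{\w',\g}-\fwg\|\le C_{\w,\g}\|u_0-\fwg\| .
\]
The constants below are locally uniform in $\G$. So, replacing $\varepsilon$ by $\varepsilon/2$, we may assume that $M(u_0)=m$. We also assume that $d_1=\|u_0-\f\|>0$.

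We choose the parameters in the following order. First we take a small $\tau>0$, depending on $\varepsilon$ and $\sigma_0$. Then we take a small $r$ and a large $Y>Y_0$ such that
\[
Q(r)^2-Q(Y)^2\ge(1-\tau)Q(0)^2 .
\]
Then we take $\G$ small, and finally $d_1$ small. In particular $u_0\in\mathcal K$ and $\eta=\eta(u_0)\le Cd_1$.

\bigskip

{\sc Step 1.} Either (a) holds, or the solution reaches $|y|=r$ with outgoing momentum.

Let $\lambda_0=2\sqrt{\beta\G/m}$, $B=2A/(m\lambda_0)$ and $X_\pm=(y\pm B)/2$. Apply Proposition~\ref{virial}, and Lemma~\ref{near} with a small $\sigma$ depending only on $p$. As long as $|y|\le r$, we obtain
\[
\dot X_\pm=\lambda_0(\pm X_\pm+e_\pm),\qquad|e_\pm|\le\tfrac1{10}\big(|X_+|+|X_-|\big)+C_1\eta .
\]
Let $\mu=d_1+\max\big(10C_1\eta,\,|X_+(0)|,\,2|X_-(0)|\big)$. Then $\mu\le C_\G d_1$, so we may assume $\frac32\mu<r$.

While $|X_+|\le\mu$, the bound $|X_-|\le\mu/2$ is preserved. Indeed, when $|X_-|=\mu/2$ we have $|e_-|\le\mu/4$, so $|X_-|$ decreases. If $|X_+|<\mu$ for all $t\ge0$, then $|y|\le\frac32\mu$, and \eqref{near1} gives (a).

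Otherwise the solution enters the region $|X_+|\ge\max(\mu,2|X_-|)$. There $|e_\pm|\le|X_+|/4$. Thus $|X_+|$ grows exponentially, and $|X_-|$ decreases whenever it equals $|X_+|/2$. So the solution stays in this region until a time $t_1$ at which $|y|=r$. At that time $B$ has the sign of $y$, and $|B|\ge r/3$.

By \eqref{AF}, $P(u(t_1))$ also has the sign of $y$, and its modulus is at least $cr\sqrt\G$. Replacing $u(t,x)$ by $u(t,-x)$ if necessary and using \eqref{AF} again, we may assume that
\[
y(t_1)=r,\qquad A(u(t_1))\ge cr\sqrt\G .
\]

\bigskip

{\sc Step 2.} The solution reaches $y=Y$ with momentum close to $P_*$.

While $r/2\le y\le Y$, we have $F>0$ by \eqref{AF}. Hence $A$ increases and $\dot y=2A/m+O(\G)\ge cr\sqrt\G$. So $y$ reaches $Y$ at a time $t_2\le t_1+C_{r,Y}\G^{-1/2}$. On $[t_1,t_2]$, Lemma~\ref{rough} gives
\[
\frac d{dt}\Big[\frac{A^2}{2m}+\frac\G2Q(y)^2\Big]
=\frac{2\G A}m\big(F+QQ'(y)\big)+\G QQ'(y)\Big(\dot y-\frac{2A}m\Big)=O(\G^2).
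\]
It follows that, for small $\G$,
\[
A(u(t_2))^2\ge m\G\big(Q(r)^2-Q(Y)^2\big)-C_{r,Y}\G^{3/2}\ge(1-2\tau)P_*^2 .
\]

\bigskip

{\sc Step 3.} The solution leaves the defect.

Let $[t_2,T)$ be the maximal interval on which $y>Y_0$ and $A>(1-3\tau)^{1/2}P_*$. On this interval, \eqref{AF} gives $P\ge(1-4\tau)^{1/2}P_*$. Then \eqref{boost} gives, for small $\tau$,
\[
\big\||u|-Q_y\big\|^2_{L^2\cap L^\infty}\le C\tau\G\le\sigma_0\G\le\kappa^2 .
\]
The last inequality uses $p\ge3$. By Lemma~\ref{far}, $F(u)\ge\frac\G8|u(t,0)|^2$. Thus $A$ is nondecreasing, and $\dot y=2P/m+O(\G)>0$. Consequently $T=+\infty$, and Proposition~\ref{criterion} shows that $u$ leaves the defect.

By \eqref{boost}, $P^2\le P_*^2+C\G^2$. Therefore, for $t\ge t_2$,
\[
\dot y=\frac{2P_*}{m}\big(1+O(\tau)\big)=\frac{2Q(0)}{\|Q\|_2}\sqrt\G\,\big(1+O(\tau)\big).
\]
With \eqref{R}, this gives (b) once the scaling is undone.

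\bigskip

{\sc Conclusion.} For small $d_0$, cases (a) and (b) exclude each other.

Suppose that $E(u_0)<E(\f)$ and that the solution never reaches $|y|=r$. Here $\eta=0$, so \eqref{near1} gives $d(u,\f)\le C|y|$. Since $E$ is conserved and continuous, $|y|$ is bounded from below by a positive constant. By \eqref{near1}, $F(u(t))$ then keeps one sign and stays away from $0$. This contradicts the boundedness of $A$, so (b) holds.

The openness and density of case (b) are proved in Appendix~\ref{apB}.\qed

\begin{rmq}
Data with $M(u_0)=M(\f)$ and $E(u_0)<E(\f)$ exist arbitrarily close to $\f$. It suffices to normalize $\f+sw$, with $w$ given by Lemma~\ref{negative} and $s\neq0$ small.
\end{rmq}

\subsection{Proof of Theorem~\ref{thm3}}

Now $u_0\in\mathcal K$ and $\eta=0$. Fix $r$ as in Lemma~\ref{near} with $\sigma=\beta/2$. Since $p>3$, we have $C\sqrt\G\le\kappa$ for small $\G$. By \eqref{R}, Lemma~\ref{far} then applies to every element of $\mathcal K$ with $y\ge Y_0$. Combining it with \eqref{near1} and \eqref{AF}, we find
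\begin{equation}\label{sign}
F(u)\ge c\min(y,r)\quad\text{if }0\le y\le Y_0,\qquad F(u)\ge\tfrac\G8|u(t,0)|^2\quad\text{if }y\ge Y_0 .
\end{equation}

If $y$ vanishes at some time, then $d(u,\f)=0$ at that time by \eqref{near1}, and $u$ is the standing wave up to a phase. Otherwise, after a reflection, $y(t)>0$ for all $t$. Then $F(u)\ge0$, and Proposition~\ref{virial} gives $\int_0^\infty F(u)\,dt<\infty$.

The function $y$ is Lipschitz. By \eqref{sign}, it can therefore cross each interval $[a/2,a]$ with $0<a<r$ only finitely many times. Hence either $y(t)\to0$, or $\liminf_{t\to+\infty}y(t)>0$.

In the first case, $d(u(t),\f)\to0$ by \eqref{near1}, and this forces $E(u_0)=E(\f)$. In the second case, \eqref{sign} and the boundedness of $u(t,0)$ give $F(u)\ge c'|u(t,0)|^2$ for some $c'>0$ and all large $t$. By Proposition~\ref{criterion}, $u$ leaves the defect.\qed

\appendix

\section{Proof of Proposition~\ref{virial}}\label{apA}

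Write $\chi=\chi_k$. The domain of $H$ consists of the functions $v\in H^1\cap H^2(\R\setminus\{0\})$ with $v'(0+)-v'(0-)=\G v(0)$.

Suppose first that $u_0\in D(H)$. On a compact time interval, $u$ is bounded in $L^\infty$. Duhamel's formula and Gronwall's lemma give
\[
\|u(t+s)-u(t)\|_2\le C\|u(s)-u_0\|_2\le C|s| .
\]
Hence $u$ is Lipschitz with values in $L^2$, and $u(t)\in D(H)$ for almost every $t$.

For $v_1,v_2\in H^1$ and $v=(v_1+v_2)/2$, we have
\[
A_k(v_2)-A_k(v_1)=\Im\int\overline{(v_2-v_1)}\,(2\chi v'+\chi'v).
\]
So $A_k(u(t))$ is Lipschitz and, for almost every $t$,
\[
\frac d{dt}A_k(u)=-\Re\int_{\R\setminus\{0\}}\big(\bar u_{xx}+|u|^{p-1}\bar u\big)\big(2\chi u_x+\chi'u\big).
\]
Integrating by parts on each half-line, this equals
\begin{multline*}
\int_{-\infty}^0\Big(2\chi'|u_x|^2-\tfrac12\chi'''|u|^2-c_p\chi'|u|^{p+1}\Big)+\tfrac12\chi''(0-)|u(0)|^2\\
+|u_x(0+)|^2-|u_x(0-)|^2-\chi'(0-)\Re\big(\bar u(0)u_x(0-)\big).
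\end{multline*}
The jump condition gives
\[
|u_x(0+)|^2-|u_x(0-)|^2=2\G\Re\big(\bar u(0)u_x(0-)\big)+\G^2|u(0)|^2 .
\]
Since $\chi'=2\G e^{2kx}$ for $x<0$, the terms containing $u_x(0-)$ cancel, and what remains is $2\G F_k(u)$.

Both $A_k$ and $F_k$ are continuous on $H^1$. The time-integrated identity therefore extends to all $u_0\in H^1$, by the density of $D(H)$ and continuous dependence.\qed

\section{The time-one map near the standing wave}\label{apB}

\emph{End of the proof of Theorem~\ref{thm1}.} Let $f(z)=|z|^{p-1}z$ and $\alpha=\min(1,p-1)$. Since $|\f'|\le C\f$, the map $w\mapsto df(\f)w$ is bounded on $H^1$. Hence $\mathcal A$ generates a strongly continuous group on $H^1$. We put $T=e^{\mathcal A}$.

The remainder $N(w)=f(\f+w)-f(\f)-df(\f)w$ satisfies $|N(w)|\le C|w|^{1+\alpha}$ for bounded $w$, and
\[
N(w)'=\big[df(\f+w)-df(\f)\big]w'+\big[df(\f+w)-df(\f)-d^2f(\f)w\big]\f' .
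\]
The first term is bounded by $C|w|^\alpha|w'|$. The second is bounded by $C\f^{p-2}|w|^2$ where $|w|\le\f/2$, and by $C|w|^p$ elsewhere. In both cases it is at most $C|w|^{1+\alpha}$. So $\|N(w)\|\le C\|w\|^{1+\alpha}$ for $\|w\|\le1$. By Duhamel's formula, the solution with $u_0=\f+w$ satisfies
\[
e^{-i\w}u(1)=\f+Tw+O(\|w\|^{1+\alpha})\quad\text{in }H^1 .
\]

We now remove the phase. Let $X=\{w\in H^1:(w,i\f)=0\}$, and let $\Pi$ be the projection onto $X$ along $i\f$. For $v$ near the orbit of $\f$, set
\[
\Theta(v)=e^{-i\vartheta}v-\f\in X,\qquad\vartheta=\arg\int v\f .
\]
Then $\Theta$ is invariant under phase rotations, $\Theta(\f+w)=\Pi w+O(\|w\|^2)$, and $\|\Theta(v)\|\le Cd(v,\f)$. For small $w\in X$ define $\Phi(w)=\Theta(u(1))$. Then
\[
\Phi(w)=\Pi Tw+O(\|w\|^{1+\alpha}),\qquad\Phi^n(w)=\Theta(u(n)).
\]
Since $T(i\f)=i\f$, the nonzero vector $\Pi Z$ from Lemma~\ref{eigen} is an eigenvector of $\Pi T$ with eigenvalue $e^\lambda>1$.

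We apply \cite[Theorem 5.1.5]{h}: if a map on a Banach space is $O(\|w\|^{1+\alpha})$-close at $0$ to a bounded linear operator of spectral radius greater than one, then $0$ is an unstable fixed point. Orbital stability of $e^{i\w t}\f$ would make $0$ stable for $\Phi$. Hence the standing wave is unstable.\qed

\medskip

\emph{End of the proof of Theorem~\ref{thm2}.} Since (a) and (b) are the only possibilities, for small $d_0$ case (a) is equivalent to $\sup_{t\ge0}d(u(t),\f)\le Kd_0$. This condition is closed, so (b) is open. It remains to show that the data of type (a) have empty interior.

The Hessian of the action at $\f$ has finite Morse index and finite-dimensional kernel, and the rest of its spectrum is bounded away from $0$. The exponential trichotomy theorem of Lin and Zeng \cite[Theorem 2.2]{lz} then gives a $T$-invariant splitting $H^1=\mathcal E^u\oplus\mathcal E^{cs}$. Here $\mathcal E^u$ has finite dimension, the eigenvalues of $T$ on $\mathcal E^u$ have modulus greater than one, and $T^n$ grows at most polynomially on $\mathcal E^{cs}$. We have $Z\in\mathcal E^u$ and $i\f\in\mathcal E^{cs}$.

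Thus $X=\Pi\mathcal E^u\oplus\Pi\mathcal E^{cs}$. In suitable equivalent norms, $\Pi T$ expands the first summand by a factor at least $a$ and has norm at most $a'$ on the second, where $1<a'<a$.

As $p\ge3$, the map $\Phi$ is $C^1$, so $\Phi-\Pi T$ has an arbitrarily small Lipschitz constant near $0$. Consider two orbits of $\Phi$ that stay near $0$. If the unstable component of their difference is larger than the other component at some step, it remains larger and grows geometrically, which is impossible. Therefore, for small $d_0$, each line of $\f+X$ parallel to $\Pi Z$ contains at most one datum of type (a). By phase invariance, the data of type (a) have empty interior in $H^1$.\qed

\begin{thebibliography}{99}
\small
\bibitem{ai} A.~H. Ardila, T. Inui, Threshold scattering for the focusing NLS with a repulsive Dirac delta potential, J. Differential Equations 313 (2022) 54--84.
\bibitem{bv} V. Banica, N. Visciglia, Scattering for NLS with a delta potential, J. Differential Equations 260 (2016) 4410--4439.
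\bibitem{cn} M. Caliaro, D. Noja, Confinement and orbital stability of solitons of the NLS equation on metric graphs, arXiv:2603.09775.
\bibitem{c} T. Cazenave, Semilinear Schr\"odinger Equations, Courant Lecture Notes 10, AMS, 2003.
\bibitem{cl} T. Cazenave, P.-L. Lions, Orbital stability of standing waves for some nonlinear Schr\"odinger equations, Comm. Math. Phys. 85 (1982) 549--561.
\bibitem{cgnt} S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, Spectra of linearized operators for NLS solitary waves, SIAM J. Math. Anal. 39 (2007) 1070--1111.
\bibitem{cm} S. Cuccagna, M. Maeda, On stability of small solitons of the 1-D NLS with a trapping delta potential, arXiv:1904.11869.
\bibitem{fj} R. Fukuizumi, L. Jeanjean, Stability of standing waves for a nonlinear Schr\"odinger equation with a repulsive Dirac delta potential, Discrete Contin. Dyn. Syst. 21 (2008) 121--136.
\bibitem{foo} R. Fukuizumi, M. Ohta, T. Ozawa, Nonlinear Schr\"odinger equation with a point defect, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008) 837--845.
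\bibitem{g} M. Grillakis, Linearized instability for nonlinear Schr\"odinger and Klein--Gordon equations, Comm. Pure Appl. Math. 41 (1988) 747--774.
\bibitem{gi1} S. Gustafson, T. Inui, Threshold even solutions to the nonlinear Schr\"odinger equation with delta potential at high frequencies, arXiv:2211.15591.
\bibitem{gi2} S. Gustafson, T. Inui, Scattering and blow-up for threshold even solutions to the nonlinear Schr\"odinger equation with repulsive delta potential at low frequencies, arXiv:2310.08859.
\bibitem{h} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{hz} J. Holmer, M. Zworski, Slow soliton interaction with delta impurities, J. Mod. Dyn. 1 (2007) 689--718.
\bibitem{ii} M. Ikeda, T. Inui, Global dynamics below the standing waves for the focusing semilinear Schr\"odinger equation with a repulsive Dirac delta potential, Anal. PDE 10 (2017) 481--512.
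\bibitem{kkp} E. Kirr, P.~G. Kevrekidis, D.~E. Pelinovsky, Symmetry-breaking bifurcation in the nonlinear Schr\"odinger equation with symmetric potentials, Comm. Math. Phys. 308 (2011) 795--844.
\bibitem{kmm} M. Kowalczyk, Y. Martel, C. Mu\~noz, Nonexistence of small, odd breathers for a class of nonlinear wave equations, Lett. Math. Phys. 107 (2017) 921--931.
\bibitem{lffks} S. Le Coz, R. Fukuizumi, G. Fibich, B. Ksherim, Y. Sivan, Instability of bound states of a nonlinear Schr\"odinger equation with a Dirac potential, Physica D 237 (2008) 1103--1128.
\bibitem{lz} Z. Lin, C. Zeng, Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs, Mem. Amer. Math. Soc. 275 (2022), no.~1347.
\bibitem{m} M.~E. Mart\'inez, Decay of small odd solutions for long range Schr\"odinger and Hartree equations in one dimension, arXiv:1906.11274.
\bibitem{o} M. Ohta, Instability of bound states for abstract nonlinear Schr\"odinger equations, J. Funct. Anal. 261 (2011) 90--110.
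\bibitem{sfeb} Y. Sivan, G. Fibich, N.~K. Efremidis, S. Bar-Ad, Analytic theory of narrow lattice solitons, Nonlinearity 21 (2008) 509--536.
\bibitem{tw} J.~C. Turner, M.~I. Weinstein, Stability and instability analysis of resonance-induced nonlinear bound states, arXiv:2610.01875.
\bibitem{w1} M.~I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985) 472--491.
\bibitem{w2} M.~I. Weinstein, Lyapunov stability of ground states of nonlinear dispersive evolution equations, Comm. Pure Appl. Math. 39 (1986) 51--68.
\end{thebibliography}

\end{document}
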